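\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathtools,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\eps}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\dHof}{d_{\rm Hof}}
\newcommand{\dHaus}{d_{\rm Haus}}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Squashed eight bubbles and Hausdorff convergence of Lagrangians with bounded curvature}
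\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Cornea's conjecture that Lagrangians with uniformly bounded second fundamental form which converge in the Hofer metric, or in another metric of Chekanov type, also converge in the Hausdorff metric. This was known on surfaces, and in higher dimensions under an additional hypothesis that keeps different sheets apart. The proof rests on a sharp energy bound for the squashed eight bubbles of Bottman--Wehrheim. The same bound shows that a closed Lagrangian in $\C^n$ with normal curvatures at most $1$ has displacement energy at least $\pi$.
\end{abstract}

\maketitle

\section{Introduction}

We consider closed connected Lagrangian submanifolds $L$ of a symplectic manifold $(M^{2n},\om)$, $n\geq1$, with a compatible almost complex structure $J$ and metric $g=\om(\cdot,J\cdot)$. The manifold $M$ is closed or has bounded geometry (see \S\ref{sec:conv}). The {\bf curvature} of $L$ is the norm of its second fundamental form,
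$$\|\II_L\|\coloneqq\sup\bigl\{|\II(v,v)| \,:\, v\in TL,\ |v|=1\bigr\}.$$
The {\bf Hofer distance} $\dHof(L,L')$ is the infimum of $\|H\|\coloneqq\int_0^1(\max H_t-\min H_t)\,dt$ over compactly supported Hamiltonians whose time-one map takes $L$ to $L'$. One can pull a long thin finger out of $L$ at arbitrarily small cost in $\dHof$, so this distance does not control the Hausdorff distance $\dHaus$. Such a finger has large curvature, and a conjecture of Cornea, recorded in \cite{chasse}, says that nothing else can go wrong:
\begin{equation}\label{eq:conj}
d(L_\nu,L_0)\to0,\quad \sup_\nu\|\II_{L_\nu}\|<\infty\qquad\Longrightarrow\qquad \dHaus(L_\nu,L_0)\to0 .
\end{equation}
Here $d$ is the Hofer distance or another of the metrics that arise from Floer theory, such as those of Biran--Cornea--Shelukhin \cite{bcs}. Chass\'e \cite{chasse} proved \eqref{eq:conj} when $\dim M=2$. In higher dimensions he proved it when the $L_\nu$ are in addition uniformly {\bf tame} in the sense of Sikorav \cite{sikorav}, which requires points of $L_\nu$ that are close in $M$ to be close in $L_\nu$. The H\"older inequality of Chass\'e--Leclercq \cite{cl} and the further developments in \cite{chasse2} use tameness as well. It enters through the monotonicity lemma for holomorphic curves, which fails under a curvature bound alone: two sheets of $L_\nu$ can approach each other and bound long holomorphic strips of vanishing width and area (Example~\ref{ex:dumbbell}).

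In this paper we prove \eqref{eq:conj} in all dimensions without tameness. The guiding idea comes from the analysis of shrinking strips by Bottman--Wehrheim \cite{bw}. In their limit the boundary condition becomes a Lagrangian immersion, and once-punctured disks with boundary on it bubble off. They call these {\bf squashed eight bubbles}, and show that their energy is bounded below however badly the branches of the immersion intersect \cite[\S2 and Appendix A]{bw}. The reason is that the boundary of the bubble lifts to the domain of the immersion, and so locally sees only one branch. In our situation, a thin strip whose two sides belong to the same boundary arc of a disk cuts off a piece which is nearly such a bubble. The area that is missing from the strip can be found in that piece.

\medskip\noindent
{\bf Remark on the method:}
{\it The bound in \cite{bw} is obtained by rescaling and concerns one fixed immersion. We need it uniformly, and we prove it by a different argument, which also gives the best constant. (A uniform bound with an unspecified constant can be extracted from the mean value inequalities of \cite{wehrheim}.) In the induced metric of the curve, the cut-off piece contains a round disk of definite radius. This is a version of the theorem of Pestov--Ionin \cite{pi} on plane curves. Our proof of it follows the nested-arc argument of Petrunin--Zamora Barrera \cite{pz}; see Alexander--Bishop \cite{ab} for related results on manifolds with boundary. Inscribed disks, taken in the target, also appear in the two-dimensional case of \cite{chasse}.}

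\subsection{Analytic results}
Suppose that $g$ has sectional curvature at most $c\geq0$ on complex lines, and put
\begin{equation}\label{eq:hbar}
\hbar(\kappa,c)\coloneqq\frac{2\pi}{\sqrt{\kappa^2+c}\,\bigl(\sqrt{\kappa^2+c}+\kappa\bigr)} .
\end{equation}
This is the area of a round disk with boundary curvature $\kappa$ in the simply connected surface of constant curvature $c$. In particular $\hbar(\kappa,0)=\pi/\kappa^2$.

\medskip\noindent
{\bf Theorem~\ref{thm:gap} (sharp energy quantization):}
A nonconstant squashed eight bubble on a Lagrangian immersion of curvature at most $\kappa$ has energy at least $\hbar(\kappa,c)$.

\medskip
The same geometry gives a substitute for the monotonicity lemma, Proposition~\ref{prop:dist}. A holomorphic disk of small energy $E$ with one boundary arc on $L$ stays within $4\sqrt E$ of the rest of its boundary. The meaning of ``small'' depends only on $\kappa$ and $c$.

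\subsection{Symplectic consequences of energy quantization}
The first consequence is a quantitative form of \eqref{eq:conj}. It requires no exactness, monotonicity or rationality of the Lagrangians.

\medskip\noindent
{\bf Theorems~\ref{thm:hofer} and \ref{thm:graph} (Cornea's conjecture for the Hofer metric):}
There is a constant $C$, depending only on $(M,\om,J)$, such that Lagrangians $L,L'$ of curvature at most $\kappa$ with $\dHof(L,L')<C^{-1}(1+\kappa)^{-2}$ satisfy
$$\dHaus(L,L')\leq C\sqrt{\dHof(L,L')}.$$
Moreover, if $L_\nu\to L_0$ in the Hofer metric with uniformly bounded curvature, then $L_\nu$ is eventually a graph over $L_0$ and converges in $\cC^{1,\theta}$ for every $\theta<1$.

\medskip
Thus in the Hofer case the tameness assumed in earlier work follows from the other hypotheses. Theorem~\ref{thm:type} proves \eqref{eq:conj} for the metrics of Chekanov type studied in \cite{chasse}, which include the spectral and shadow metrics. Finally, Corollary~\ref{cor:disp} shows that the displacement energy of $L$ is at least $\hbar(\|\II_L\|,c)$. For $L\subset\C^n$ this reads
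$$e(L)\cdot\|\II_L\|^2\geq\pi .$$
The inequality is sharp in every dimension (Example~\ref{ex:sharp}), and for $n=1$ it is the area bound of Pestov--Ionin.

\section{Squashed eight bubbles and their energy}\label{sec:gap}

In this section we prove the energy bound and the distance estimate. Both are deduced from two lemmas about metrics on the closed upper half-plane $\H\subset\C$, whose proofs we postpone to Appendix~\ref{app:proofs}.

\begin{center}
\fbox{\parbox{0.9\columnwidth}{In \S\ref{sec:gap}, the metric $g$ has sectional curvature at most $c>0$ on complex lines, and $\iota\colon L\to M$ is a Lagrangian immersion of curvature at most $\kappa$. Nothing is assumed about its self-intersections. Statements for $c=0$ follow by letting $c\to0$.}}
\end{center}

\begin{definition}
A smooth $J$-holomorphic map $u\colon\Sigma\to M$ on a domain $\Sigma\subset\H$ has {\bf boundary on $\iota$} if $u|_{\Sigma\cap\partial\H}=\iota\circ\gamma$ for a smooth map $\gamma$ to $L$. Its {\bf energy} is $E(u)\coloneqq\int u^*\om$. A {\bf squashed eight bubble} is such a map with $\Sigma=\H$ and finite energy.
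\end{definition}

When $\iota$ is the immersion given by a geometric composition of Lagrangian correspondences, this is the folded form of the definition in \cite{bw}. A holomorphic disk with boundary on an embedded Lagrangian becomes a squashed eight bubble when one boundary point is removed.

We will use the length $T\in(0,\pi/(2\sqrt c)]$ and the function $A$ defined by
$$\cot(\sqrt c\,T)=\kappa/\sqrt c,\qquad A(r)\coloneqq\tfrac{2\pi}{c}\bigl(1-\cos(\sqrt c\,r)\bigr).$$
The inequalities $\arctan x\geq x/(1+x)$ for $x\geq 0$ and $\sin x\geq 2x/\pi$ for $0\leq x\leq\pi/2$ give the last two of the relations
\begin{equation}\label{eq:const}
A(T)=\hbar(\kappa,c),\qquad T\geq(\kappa+\sqrt c)^{-1},\qquad A(r)\geq r^2\quad\text{for } 0\leq r\leq T .
\end{equation}

Let $h$ be a complete smooth metric on $\H$, and let $\rho$ be the $h$-distance to $\partial\H$. We say that $h$ is {\bf controlled} on a subset if its Gauss curvature is at most $c$ there, and if $\partial\H$ has geodesic curvature at most $\kappa$, with respect to the inward normal, at the points of this subset. A {\bf ray} is a shortest path from a point, its {\bf tip}, to $\partial\H$. It is a geodesic that meets $\partial\H$ orthogonally at its {\bf foot}. A ray is {\bf maximal} if it is not contained in a longer ray. A {\bf chord} is the union of two rays with the same tip and different feet. By part (i) below a chord is a simple arc, so together with an interval of $\partial\H$ it bounds a compact disk, which we call its {\bf cap}.

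\begin{lemma}\label{lem:chord}
\begin{enumerate}
\item[(i)] Two rays with different feet can meet only at a point that is the tip of both.
\item[(ii)] Suppose that $h$ is controlled along a ray of length less than $T$. Then the normal exponential map of $\partial\H$ is a local diffeomorphism along the ray, with Jacobian at least $1-t/T$ at distance $t$ from the foot. If the ray is maximal, then it is part of a chord with the same tip.
\item[(iii)] If $h$ is controlled on the cap of a chord, then the cap contains a point with $\rho\geq T$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:ball}
Let $\Sigma\subset\H$ be compact and convex in the Euclidean sense, and let $h$ be controlled on $\Sigma$. If $\Sigma$ contains an open $h$-ball of radius $r\leq T$ that is disjoint from $\partial\H$, then $\Area_h(\Sigma)\geq A(r)$.
\end{lemma}

To apply these lemmas to a map $u\colon\Sigma\to M$ with boundary on $\iota$, we fix $\eps>0$ and use the metric
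\begin{equation}\label{eq:h}
h\coloneqq u^*g+\eps^2|dz|^2,\qquad\text{which has}\qquad \Area_h(\Sigma)=E(u)+\eps^2\Area_{\rm Eucl}(\Sigma).
\end{equation}
This metric is controlled on $\Sigma$. Indeed, it is induced by the holomorphic immersion $(u,\eps z)$ into $M\times\C$, where complex lines still have sectional curvature at most $c$. The immersion is calibrated by the symplectic form and hence minimal, so the Gauss equation bounds its Gauss curvature by $c$. Along $\partial\H$, the unit tangent $\tau$ is tangent to the Lagrangian $L\times\R$, and the inward conormal $J\tau$ is normal to it. So the geodesic curvature is $\langle\II(\tau,\tau),J\tau\rangle\leq\kappa$.

\begin{theorem}\label{thm:gap}
Every nonconstant squashed eight bubble $u$ satisfies $E(u)\geq\hbar(\kappa,c)$.
\end{theorem}

\begin{proof}
Choose interior points $z_1,z_2\in\H$ with $u(z_1)\neq u(z_2)$, and let $0<\delta<T$ satisfy $3\delta<\dist(u(z_1),u(z_2))$. Let $\ell(R)$ be the length of the image of the semicircle of radius $R$ about $0$. By the Cauchy--Schwarz inequality, $\int_0^\infty\ell(R)^2R^{-1}\,dR\leq\pi E(u)$. So there is $R>\max(|z_1|,|z_2|)$ with $\ell(R)<\delta/2$. Denote this semicircle by $S$ and the closed half-disk under it by $D$. For $\eps<\delta/(2\pi R)$, the metric \eqref{eq:h} is complete and controlled on $\H$, and $S$ has $h$-length less than $\delta$. Hence $\rho\leq\delta$ on $S$, and one of $z_1,z_2$, say $z$, has $h$-distance greater than $\delta$ from $S$.

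Let $D'$ be the closed half-disk of radius $R+\delta/\eps$. We claim that $D'$ contains an open $h$-ball of radius $T-\delta$ that is disjoint from $\partial\H$. If $\rho(z)\geq T$, then the ball about $z$ lies in $\{\rho>\delta\}$, so it misses $S$ and lies in $D$. Otherwise, extend a ray with tip $z$ until it has length $T$ or is maximal, and call the new tip $p$. A point $w\in S$ on the segment from $z$ to $p$ would satisfy $\dist_h(z,w)=\rho(w)-\rho(z)\leq\delta$, which is impossible. Thus $p\in D\setminus S$. If $\rho(p)=T$, then the ball about $p$ lies in $D$ as before.

It remains to treat the case $\rho(p)<T$. By Lemma~\ref{lem:chord}(ii), $p$ is the tip of a chord; let $\Omega$ be its cap. If one of the two rays of the chord meets $S$, then from there to its foot it has length at most $\delta$. This part of the ray therefore lies in $\{\rho\leq\delta\}$ and within Euclidean distance $\delta/\eps$ of $S$. It follows that the chord, and hence $\Omega$, is contained in $D'$. It also follows that $\rho\leq\delta$ on the entire boundary of $D\cup\Omega$. Lemma~\ref{lem:chord}(iii) provides $q\in\Omega$ with $\rho(q)\geq T$. The ball of radius $T-\delta$ about $q$ is connected and lies in $\{\rho>\delta\}$, so it is contained in $D\cup\Omega\subset D'$. This proves the claim.

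Lemma~\ref{lem:ball} and \eqref{eq:h} now give
$$E(u)+\tfrac\pi2(\eps R+\delta)^2\;\geq\;\Area_h(D')\;\geq\;A(T-\delta).$$
Letting first $\eps\to0$ and then $\delta\to0$, we obtain $E(u)\geq A(T)=\hbar(\kappa,c)$.
\end{proof}

For a compact convex set $\Sigma\subset\H$, we write $\partial'\Sigma$ for the closure of $\partial\Sigma\setminus\partial\H$. No boundary condition is imposed there.

\begin{proposition}\label{prop:dist}
Let $\Sigma\subset\H$ be a disk in the interior of $\H$, a half-disk centered on $\partial\H$, or a rectangle with one side on $\partial\H$. Suppose that $u\colon\Sigma\to M$ has boundary on $\iota$ and $E(u)<T^2/4$. Then every point of $u(\Sigma)$ lies within distance $4\sqrt{E(u)}$ of $u(\partial'\Sigma)$.
\end{proposition}

\begin{proof}
If not, there are $z\in\Sigma$ and $r$ with $\sqrt{E(u)}<r\leq T/2$ such that $u(z)$ has distance greater than $4r$ from $u(\partial'\Sigma)$. Extend the metric \eqref{eq:h} to a complete smooth metric $h$ on $\H$. The closed $h$-ball of radius $4r$ about $z$ lies in $\Sigma$, where $h$ is controlled. We show that $\Area_h(\Sigma)\geq r^2$, which for $\eps\to0$ contradicts $E(u)<r^2$.

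If $\rho(z)\geq r$, this follows from Lemma~\ref{lem:ball} and \eqref{eq:const}. Otherwise, let $I\subset\partial\H$ be the interval of $h$-length $2r$ centered at the foot of a ray with tip $z$. The normal geodesics of length $r$ that start in $I$ stay within distance $3r$ of $z$. If all of them are rays, then by Lemma~\ref{lem:chord}(i) and (ii) they sweep out an area of at least $2r\cdot r\cdot\frac12=r^2$.

In the remaining case, some maximal ray with foot in $I$ has length less than $r$. By Lemma~\ref{lem:chord}(ii) it is part of a chord. This chord lies within distance $4r$ of $z$, and $\rho\leq r$ on it. Its cap $\Omega$ lies in $\Sigma$ by convexity, and so contains a point $q$ with $\rho(q)\geq T$. The ball of radius $T-r\geq r$ about $q$ meets neither the chord nor $\partial\H$, so it is contained in $\Omega$. Lemma~\ref{lem:ball} gives $\Area_h(\Sigma)\geq A(r)\geq r^2$.
\end{proof}

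A nonconstant $J$-holomorphic sphere is a branched minimal surface with Gauss curvature at most $c$. By the Gauss--Bonnet theorem its energy is at least $4\pi/c\geq\hbar(\kappa,c)$. We will use this together with Theorem~\ref{thm:gap} without further comment.

\section{Hausdorff convergence from curvature bounds}\label{sec:conv}

In this section we deduce the symplectic statements of the introduction. Lagrangians are from now on closed, connected and embedded.

We assume that $(M,\om,J)$ has {\bf bounded geometry}. By this we mean that for some $r_0>0$ every $x\in M$ is the center of a Darboux chart $\psi_x\colon B(r_0)\to M$, defined on the ball in $\C^n$, such that $d\psi_x(0)$ is unitary and the metrics $\psi_x^*g$ are uniformly bounded in $\cC^2$. This holds for closed manifolds, for $\C^n$, and for completed Liouville domains with conical $J$. It implies that $g$ is complete, with bounded sectional curvature and positive injectivity radius. After shrinking $r_0$, we may assume that the charts distort distances by a factor of at most $2$.

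Chekanov's theorem \cite{chekanov} states the following. Suppose that $\|H\|$ is less than the energy of every nonconstant $J$-holomorphic sphere, and of every nonconstant $J$-holomorphic disk with boundary on $L$. Then $L\cap\varphi_H^1(L)$ is nonempty, and it has at least $\dim H_*(L;\Z_2)$ points if it is transverse. So Theorem~\ref{thm:gap} has an immediate consequence.

\begin{corollary}\label{cor:disp}
Suppose that $\|\II_L\|\leq\kappa$ and $\|H\|<\hbar(\kappa,c)$. Then $L\cap\varphi_H^1(L)$ is nonempty, and has at least $\dim H_*(L;\Z_2)$ points if it is transverse. In particular, the displacement energy of $L$ is at least $\hbar(\kappa,c)$.
\end{corollary}

For instance, if a symplectomorphism of $\C^n$ moves $L$ into the cylinder $\{|z_1|<R\}$, then $L$ has displacement energy at most $\pi R^2$, and therefore $\|\II_L\|\geq1/R$.

\subsection{The Hofer metric}
We will detect a point of $L$ by a small torus passing through it. The following proposition is a variant of arguments of Chekanov \cite{chekanov,chekanov2} and Oh \cite{oh}; a version that asserts only the existence of an intersection point is due to Usher \cite{usher}. We need to count points and to keep track of which curves matter, so a proof is given in Appendix~\ref{app:proofs}.

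\begin{proposition}\label{prop:floer}
Let $K,L\subset M$ be Lagrangians, let $P\subset K\cap L$ be a finite set of transverse intersection points, and let $\sigma>0$. Suppose that nonconstant $J$-holomorphic curves of the following types have energy at least $\sigma$:
\begin{itemize}
\item spheres, disks with boundary on $K$, and disks with boundary on $L$;
\item strips $\R\times[0,1]\to M$ with one side on $K$ and the other on $L$ that converge at one end to a point of $P$.
\end{itemize}
If $\dHof(L,L')<\sigma$ and $L'$ is transverse to $K$, then $\#(K\cap L')\geq\#P$.
\end{proposition}

Fix one of the charts $\psi_x$, precomposed with any unitary map. In these coordinates we define the {\bf test torus}
$$K_r\coloneqq\bigl\{z\in\C^n \,:\, |z_j-r|=r\ \text{ for all } j\bigr\}\subset \overline B(2\sqrt n\,r).$$
It meets $\R^n$ transversely in the $2^n$ {\bf corners} $\{0,2r\}^n$. We call $p\in K_r\cap L$ {\bf good} if it lies within $r/100$ of a corner and $T_pL$ is the graph of a linear map $\R^n\to i\R^n$ of norm at most $1/10$. Other sheets of $L$ may come arbitrarily close to a good point.

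\begin{lemma}\label{lem:torus}
There is a constant $C_1$, depending only on $(M,\om,J)$, with the following property. If $\|\II_L\|\leq\kappa$ and $0<r\leq C_1^{-1}(1+\kappa)^{-1}$, then the hypotheses of Proposition~\ref{prop:floer} hold for $K=K_r$, any finite set $P$ of good points, and $\sigma=r^2/C_1$.
\end{lemma}

\begin{proof}
Both $K_r$ and $L$ have curvature at most $\kappa'=C_0/r$, where $C_0$ depends only on $(M,\om,J)$. We use \S\ref{sec:gap} with $\kappa'$ in place of $\kappa$. By \eqref{eq:const}, for large $C_1$ we have $\sigma<T^2/4<\hbar(\kappa',c)$ and $4\sqrt\sigma<r/200$. This takes care of spheres and disks.

Let $p$ be good. The rotations $z_j\mapsto2r-z_j$ preserve $K_r$ and $\R^n$, so we may assume $|p|\leq r/100$. In coordinates, the second fundamental form of $L$ is bounded by a constant multiple of $1+\kappa$. Hence for large $C_1$, a neighborhood $G$ of $p$ in $L$ is the graph of a $\frac15$-Lipschitz map from the ball of radius $r/5$ about $\re p$ in $\R^n$ to $i\R^n$. Put $G_0\coloneqq\{y\in G : |y-p|\leq r/10\}$. On $K_r$ we have $\re z_j=|z_j|^2/(2r)$. This gives
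$$|\re(y-p)|\geq0.98\,|y-p|\quad\text{for } y\in G,\qquad |\re(z-p)|\leq0.2\,|z-p|\quad\text{for } z\in K_r\cap B(r/5).$$
So $G_0\cap K_r=\{p\}$, and this intersection is transverse. Moreover,
\begin{equation}\label{eq:far}
y\in G,\quad |y-p|=r/10,\quad z\in K_r\qquad\Longrightarrow\qquad |y-z|>r/100 .
\end{equation}
Indeed, $|y-z|\leq r/100$ would give $|z-p|\leq0.11\,r$, and hence $|\re(y-z)|\geq0.098\,r-0.022\,r$, a contradiction.

Now let $u$ be a strip of energy less than $\sigma$ that converges to $p$ at one end. Since the energy is finite, there are $s_\nu^\pm\to\pm\infty$ such that the lengths of the paths $u(s^\pm_\nu,\cdot)$ tend to $0$. Apply Proposition~\ref{prop:dist} to the rectangles $[s_\nu^-,s_\nu^+]\times[0,1]$, once with the boundary condition $L$ and once with $K_r$. We find that every point in the image of $u$ lies within distance $r/200$ in $M$ of the image of the $K_r$-side, and likewise of the image of the $L$-side.

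The $L$-side of $u$ starts in $G_0$. By the first of these two facts and \eqref{eq:far}, it cannot leave $G_0$. By the second, the whole image of $u$ lies in $B(r/5)$. The short paths $u(s^\pm_\nu,\cdot)$ join $K_r$ to $G_0$, so they converge to $p$. A primitive of $\om$ on the chart is exact on the contractible Lagrangians $G$ and $K_r\cap B(r/5)$. Stokes' theorem now gives $E(u)=0$, so $u$ is constant.
\end{proof}

\begin{theorem}\label{thm:hofer}
There is a constant $C$, depending only on $(M,\om,J)$, such that the following holds. If $\|\II_L\|\leq\kappa$ and $\dHof(L,L')<C^{-1}(1+\kappa)^{-2}$, then
$$\dist(x,L')\leq C\sqrt{\dHof(L,L')}\qquad\forall\: x\in L .$$
If also $\|\II_{L'}\|\leq\kappa$, then $\dHaus(L,L')\leq C\sqrt{\dHof(L,L')}$.
\end{theorem}

\begin{proof}
Let $C\coloneqq\max\{C_1^3,4\sqrt{nC_1}\}$. Given $x\in L$, use the chart centered at $x$, rotated so that $T_xL=\R^n$. Consider any $r$ with
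$$\sqrt{C_1\dHof(L,L')}<r\leq C_1^{-1}(1+\kappa)^{-1};$$
such $r$ exist by hypothesis. The point $x$ is a good point of $K_r\cap L$. An empty intersection is transverse, so Proposition~\ref{prop:floer} and Lemma~\ref{lem:torus} with $P=\{x\}$ show that $L'$ meets $K_r$. Hence $\dist(x,L')\leq4\sqrt n\,r$. Letting $r$ decrease to its lower bound proves the first statement. The second follows by exchanging $L$ and $L'$.
\end{proof}

Hausdorff convergence by itself would allow $L_\nu$ to collapse onto $L_0$ with several sheets. Counting intersection points rules this out.

\begin{theorem}\label{thm:graph}
Suppose that $\dHof(L_\nu,L_0)\to0$ and $\sup_\nu\|\II_{L_\nu}\|<\infty$. Fix a Weinstein neighborhood of $L_0$. Then for large $\nu$, $L_\nu$ is the graph of a closed $1$-form $\alpha_\nu$ on $L_0$, and $\alpha_\nu\to0$ in $\cC^{1,\theta}$ for every $\theta<1$.
\end{theorem}

\begin{proof}
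Let $\kappa$ bound the curvature of $L_0$ and of all $L_\nu$. By Theorem~\ref{thm:hofer} we have $\delta_\nu\coloneqq\dHaus(L_\nu,L_0)\to0$. Take finitely many charts $(y,w)$ around $L_0$ in which $L_0=\{w=0\}$. Along a unit speed geodesic of $L_\nu$ of fixed short length, $w$ is $O(\delta_\nu)$ and $w''$ is uniformly bounded, so $w'=O(\sqrt{\delta_\nu})$. Thus the tangent planes of $L_\nu$ approach those of $L_0$ uniformly. For large $\nu$, the projection $L_\nu\to L_0$ is therefore a covering, of some degree $m_\nu$.

Choose a chart centered at a point $x\in L_0$ with $T_xL_0=\R^n$. Fix $r$ as in Lemma~\ref{lem:torus}, and so small that $L_0\cap B(3\sqrt n\,r)$, rescaled by $1/r$, is a single graph that is $\cC^1$-close to $\R^n$. We can arrange in this way that $L_0$ meets $K_r$ transversely in exactly $2^n$ points, and that these are good with strict inequalities. Near this part of $L_0$, the Lagrangian $L_\nu$ consists of $m_\nu$ disjoint graphs that approach it uniformly in $\cC^1$. So for large $\nu$ there are $2^nm_\nu$ good points in $K_r\cap L_\nu$. The constant $\sigma=r^2/C_1$ does not depend on $\nu$. Proposition~\ref{prop:floer} with $L=L_\nu$ and $L'=L_0$ therefore gives $2^n\geq2^nm_\nu$ for large $\nu$, that is, $m_\nu=1$.

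Hence $L_\nu$ is the graph of a $1$-form $\alpha_\nu$, which is closed because $L_\nu$ is Lagrangian. These forms tend to $0$ in $\cC^1$, and the curvature bound makes them bounded in $\cC^2$. The last claim follows by interpolation.
\end{proof}

\subsection{Metrics of Chekanov type}
The other metrics in Cornea's conjecture are treated in \cite{chasse} through a common property, which we use in the following form.

\begin{definition}\label{def:type}
Let $\cL$ be a collection of Lagrangians and let $Z\subset M$ be closed, possibly empty. A pseudometric $d$ on $\cL$ is of {\bf Chekanov type relative to $Z$} if the following holds for all $L,L'\in\cL$ with $d(L,L')<\infty$, all $x\in L$ and all $\eta>0$. There are a Lagrangian $\widetilde L$ with $\|\II_{\widetilde L}\|\leq\|\II_L\|+\eta$ and a nonconstant $J$-holomorphic curve of energy at most $d(L,L')+\eta$ that passes within $\eta$ of $x$. This curve is a sphere, a disk with boundary on $\widetilde L$, or a polygon that is continuous at its corners, has at most one side on $\widetilde L$, and has its remaining sides in the $\eta$-neighborhood of $L'\cup Z$.
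\end{definition}

In the applications, $\widetilde L$ is a $\cC^\infty$-small perturbation of $L$ that achieves transversality. The required curves are supplied by \cite{ks,bcs}, on the classes of weakly exact or monotone Lagrangians considered there; see \cite{chasse} for a list of the resulting metrics. For the spectral metric one has $Z=\emptyset$. For the shadow and fragmentation pseudometrics, $Z$ is the closure of the union of an auxiliary family of Lagrangians, and a metric is obtained from two such families whose sets $Z$ have totally disconnected intersection. In these constructions $\widetilde L$ labels only one side of the polygon. This is important for us, as Example~\ref{ex:dumbbell} shows.

\begin{theorem}\label{thm:type}
\begin{enumerate}
\item[(i)] Let $d$ be of Chekanov type relative to $Z$. If $\|\II_L\|\leq\kappa$ and $d(L,L')<\frac14(\kappa+\sqrt c)^{-2}$, then every point of $L$ lies within distance $4\sqrt{d(L,L')}$ of $L'\cup Z$. In particular, \eqref{eq:conj} holds for $d$ if $Z=\emptyset$.
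\item[(ii)] Let $d_1,d_2$ be of Chekanov type relative to $Z_1,Z_2$, where $Z_1\cap Z_2$ is totally disconnected. Then \eqref{eq:conj} holds for $d=\max(d_1,d_2)$ and all sequences contained in a compact subset of $M$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Fix $x\in L$, and let $u$ be the curve from Definition~\ref{def:type}. For small $\eta$, \eqref{eq:const} gives $E(u)<T^2/4<\hbar(\kappa+\eta,c)$, where $T$ is formed with $\kappa+\eta$. So $u$ is a polygon. If it has a side on $\widetilde L$, identify its domain conformally with the unit half-disk so that this side becomes $(-1,1)$. If not, identify the domain with a disk in the interior of $\H$. Apply Proposition~\ref{prop:dist} to smaller concentric half-disks or disks, and let these exhaust the domain. This gives
$$\dist(x,L'\cup Z)\leq2\eta+4\sqrt{d(L,L')+\eta},$$
and we let $\eta\to0$.

(ii) It suffices to show that every Hausdorff limit $X$ of a subsequence of $(L_\nu)$ equals $L_0$. Applying (i) to $d_1$ and $d_2$, with the two Lagrangians in either order, shows that $X\setminus L_0$ and $L_0\setminus X$ are contained in $Z_1\cap Z_2$. The set $L_0\setminus X$ is open in the manifold $L_0$ and totally disconnected, so it is empty. Next, $X$ is compact and connected, being a limit of such sets. Suppose that $x\in X\setminus L_0$, and let $B$ be a small closed ball about $x$ that is disjoint from $L_0$. Since $X\not\subset B$, the component of $x$ in $X\cap B$ reaches $\partial B$. This is a connected subset of $Z_1\cap Z_2$ with more than one point, a contradiction.
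\end{proof}

\appendix

\section{Proofs of Lemma~\ref{lem:chord}, Lemma~\ref{lem:ball}, and Proposition~\ref{prop:floer}}\label{app:proofs}

This appendix contains the two facts from Riemannian geometry that were used in \S\ref{sec:gap}, followed by the Floer-theoretic argument used in \S\ref{sec:conv}.

\begin{proof}[Proof of Lemma~\ref{lem:chord}]
(i) Suppose that two rays with different feet meet at a point $w$ that is not the tip of the first. Follow the first ray from its tip to $w$, and then the second ray to its foot. The result is a shortest path to $\partial\H$ with a corner at $w$, which is impossible.

(ii) The Jacobian $y(t)$ solves $y''+\mathcal Ky=0$ with $y(0)=1$ and $y'(0)\geq-\kappa$, where $\mathcal K\leq c$ is the Gauss curvature. Sturm comparison and the concavity of the sine give
$$y(t)\geq\frac{\sin(\sqrt c\,(T-t))}{\sin(\sqrt c\,T)}\geq1-t/T>0 .$$
Now let the ray be maximal, with foot $a$ and tip $p$. Take points $p_\nu\to p$ on the continuation of the geodesic beyond $p$. The rays with tips $p_\nu$ are shorter than this continuation, and a subsequence of them converges to a ray with tip $p$. If its foot were $a$, the normal exponential map would not be locally injective at the parameter of $p$. So the two rays form a chord.

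(iii) Consider any chord, with feet $a<a^*$ and cap $\Omega$. Part (i) has two consequences:
\begin{itemize}
\item[(a)] A ray with foot in $(a,a^*)$ stays in $\Omega$. It can meet the chord only at the tip of the chord, and it then ends there.
\item[(b)] A ray whose tip lies in $\Omega$ but not on the chord has its foot in $(a,a^*)$.
\end{itemize}
For (b), note that a ray with foot $a$ or $a^*$ cannot extend beyond the tip of the chord, and that a ray with foot outside $[a,a^*]$ cannot cross the chord.

Suppose now that $h$ is controlled on $\Omega$ and that $\max_\Omega\rho<T$. The rays contained in $\Omega$ form a compact family, and by (ii) the normal exponential map is locally injective along each of them. So the Euclidean distance between the feet of a chord contained in $\Omega$ is bounded away from $0$. By compactness, it is minimized by some chord, with feet $b<b^*$, tip $p$ and cap $\Omega'$.

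Pick $b'\in(b,b^*)$. By (a), rays with foot $b'$ stay in both $\Omega$ and $\Omega'$, so there is a maximal one, of length less than $T$. Let $p'$ be its tip. If $p'=p$, then the rays from $p$ to $b$ and to $b'$ form a chord in $\Omega$ whose feet are closer than $b,b^*$. If $p'\neq p$, then (ii) gives a second ray with tip $p'$. Its foot lies in $(b,b^*)$ by (b), and it stays in $\Omega$ by (a). Again we have found a chord in $\Omega$ with closer feet. This contradiction proves (iii).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ball}]
Since $A(r)\leq2\pi/c$, we may assume that $\Area_h(\Sigma)\leq2\pi/c$. Bol's isoperimetric inequality \cite[\S2.2]{bz} states that a smooth disk of area $a\leq2\pi/c$ and Gauss curvature at most $c$ has perimeter at least $F(a)\coloneqq\sqrt{a(4\pi-ca)}$. The function $F$ is increasing and concave on $[0,2\pi/c]$, with $F(0)=0$. So the inequality holds for every smooth compact domain in the interior of $\Sigma$: fill in its holes, which stays within $\Sigma$ by convexity, and sum over the components. By approximation, it holds for sets of finite perimeter that are relatively compact in the interior of $\Sigma$.

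For $0<s<r$, let $a(s)>0$ be the area of the concentric ball of radius $s$. The coarea formula shows that $a$ is absolutely continuous and that $a'(s)\geq F(a(s))$ almost everywhere. Since $A'=F(A)$ and $A(0)=0$, integration gives $a(r)\geq A(r)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:floer}]
We use the standard transversality, compactness and gluing theorems for Floer's equation in the absence of bubbling, as in \cite{chekanov,oh}. Choose $H$ with $\varphi_H^1(L')=L$ and $E_0\coloneqq\|H\|<\sigma$, where $\om(X_H,\cdot)=dH$. The set $Y$ of Hamiltonian paths $y\colon[0,1]\to M$ from $K$ to $L$ is in bijection with $K\cap L'$, and these paths are nondegenerate. After a small perturbation of $H$, which does not change $\#Y$, we may assume that no point of $P$ is a zero of $X_{H_t}$ for all $t$.

For a function $\beta\colon\R\to[0,1]$, consider maps $u\colon\R\times[0,1]\to M$ with sides on $K$ and $L$ that solve
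\begin{equation}\label{eq:floer}
\partial_su+J\bigl(\partial_tu-\beta(s)X_{H_t}(u)\bigr)=0 .
\end{equation}
We use a function $\beta_+$ that increases from $0$ to $1$, a function $\beta_-$ that decreases from $1$ to $0$, and a family $(\beta_R)_{R\geq0}$ of compactly supported functions that first increase and then decrease. Here $\beta_0=0$, and for large $R$ the function $\beta_R$ is obtained by joining $\beta_+$ to $\beta_-$ along a long interval on which it equals $1$. The energy $\int|\partial_su|^2$ of a solution is bounded as follows:
\begin{align*}
&u\text{ for }\beta_+,\text{ from }p\in P\text{ to }y\in Y:& E(u)&\leq a(u)\coloneqq\textstyle\int u^*\om+\int_0^1\bigl(H_t(y(t))-\min H_t\bigr)dt,\\
&v\text{ for }\beta_-,\text{ from }y\in Y\text{ to }p'\in P:& E(v)&\leq b(v)\coloneqq\textstyle\int v^*\om+\int_0^1\bigl(\max H_t-H_t(y(t))\bigr)dt,\\
&w\text{ for }\beta_R,\text{ from }p\in P\text{ to }p'\in P:& E(w)&\leq e(w)\coloneqq\textstyle\int w^*\om+E_0 .
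\end{align*}
In particular $a,b\geq0$. A solution glued from $u$ and $v$ has $e=a(u)+b(v)$. We consider only solutions for which $a$, $b$ or $e$ is at most $E_0$.

To achieve transversality, we replace $J$ in \eqref{eq:floer} by generic domain-dependent compatible structures close to $J$. We choose them compatibly with gluing, equal to $J$ for $R=0$ and on the ends where $\beta=0$, and dependent only on $t$ on the ends where $\beta=1$. By our choice of $H$, the only constant solutions with ends in $P$ are those at $R=0$, and these are regular. The energy bounds are unaffected.

By bounded geometry, all these solutions stay in a compact set. By Gromov compactness, nonconstant spheres and disks for structures sufficiently close to $J$ still have energy greater than $E_0$, so there is no bubbling. There is also no breaking at an end where $\beta=0$. Indeed, translating to the outermost place at which a sequence of solutions leaves a small neighborhood of its limit in $P$ would produce a nonconstant $J$-holomorphic strip of energy at most $E_0$ with an end in $P$.

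It follows that there are finitely many solutions $u$ of index $0$ with $a(u)\leq E_0$, and finitely many solutions $v$ of index $0$ with $b(v)\leq E_0$. Summing over those with given ends defines matrices
$$\Phi_{yp}\coloneqq\sum_u X^{a(u)},\qquad \Psi_{p'y}\coloneqq\sum_v X^{b(v)}$$
over the integral domain $\Z_2[\R]$ of finite sums of real powers of a variable $X$.

Fix $p,p'\in P$ and $\lambda\leq E_0$. The pairs $(R,w)$, with $w$ of index $0$ from $p$ to $p'$ and $e(w)=\lambda$, form a $1$-manifold. At $R=0$, such a $w$ is a $J$-holomorphic strip of area $\lambda-E_0\leq0$, and hence constant. So there is one boundary point if $p=p'$ and $\lambda=E_0$, and none otherwise. As $R\to\infty$, intermediate Floer trajectories are excluded by the index. So the noncompact ends correspond to the pairs $(u,v)$ with $a(u)+b(v)=\lambda$. Since $a,b\geq0$, all these pairs are counted in $\Psi\Phi$. We conclude that
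$$\Psi\Phi=X^{E_0}\cdot{\rm Id}+\bigl(\text{terms with exponent greater than }E_0\bigr).$$
This $P\times P$ matrix has nonzero determinant, and it factors through a free module of rank $\#Y$. Hence $\#Y\geq\#P$.
\end{proof}

\section{Examples}\label{app:ex}

Our first example shows what is lost without tameness. The second shows that the constant in Theorem~\ref{thm:gap} and Corollary~\ref{cor:disp} cannot be improved.

\begin{example}\label{ex:dumbbell}
Let $\gamma_\eps\subset\C$ be a smooth dumbbell curve of curvature at most $1$, made of two large lobes joined by the straight neck $[-2,2]\times[0,\eps]$. The tori $L_\eps\coloneqq\gamma_\eps\times(S^1)^{n-1}\subset\C^n$ have curvature at most $1$. As $\eps\to0$, they converge to an immersion with two branches that coincide on an open set.

The region inside $\gamma_\eps$, times a point, is a holomorphic disk with boundary on $L_\eps$. Its area in the unit ball about a boundary point in the middle of the neck is at most $2\eps$. So there is no monotonicity inequality that is uniform in $\eps$. The area is found in the lobes, each of which becomes a squashed eight bubble in the limit.

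The neck by itself is a holomorphic rectangle of area $4\eps$ with two sides on $L_\eps$, and it has points at distance $2$ from its other two sides. So Proposition~\ref{prop:dist} does not extend to curves with two separate boundary arcs on the Lagrangian.
\end{example}

\begin{example}\label{ex:sharp}
A product of round circles in $\C^n$ with smallest radius $R$ has curvature $1/R$. It bounds a holomorphic disk of area $\pi R^2$, and its displacement energy is at most $\pi R^2$. So equality holds in both Theorem~\ref{thm:gap} and Corollary~\ref{cor:disp} with $c=0$. For $c>0$, equality holds in both for a circle of geodesic curvature $\kappa>0$ on the round sphere of curvature $c$.

There are also extremal Lagrangians that are not products of circles. For $n\geq2$, let
$$L\coloneqq\{e^{i\theta}x \,:\, \theta\in\R,\ x\in S^{n-1}\subset\R^n\}\subset\C^n .$$
Up to rotation, its unit speed geodesics are $s\mapsto e^{is\cos\alpha}\bigl(x\cos(s\sin\alpha)+w\sin(s\sin\alpha)\bigr)$ with $x,w\in\R^n$ orthonormal. Their acceleration has norm $(1+\sin^22\alpha)^{1/2}$, so $\|\II_L\|=\sqrt2$. The holomorphic disk $\zeta\mapsto\frac12(x+iw)+\frac\zeta2(x-iw)$, $|\zeta|\leq1$, has boundary on $L$ and area $\pi/2=\hbar(\sqrt2,0)$.
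\end{example}

\begin{thebibliography}{BCS}

\bibitem[AB]{ab} S.~Alexander and R.~Bishop, \emph{Thin Riemannian manifolds with boundary}, Math. Ann. \textbf{311} (1998).

\bibitem[BCS]{bcs} P.~Biran, O.~Cornea, and E.~Shelukhin, \emph{Lagrangian shadows and triangulated categories}, Ast\'erisque \textbf{426} (2021).

\bibitem[BW]{bw} N.~Bottman and K.~Wehrheim, \emph{Gromov compactness for squiggly strip shrinking in pseudoholomorphic quilts}, Selecta Math. \textbf{24} (2018); arXiv:1503.03486.

\bibitem[BZ]{bz} Yu.~Burago and V.~Zalgaller, \emph{Geometric inequalities}, Grundlehren der mathematischen Wissenschaften 285, Springer, 1988.

\bibitem[Ca1]{chasse} J.-P.~Chass\'e, \emph{Convergence and Riemannian bounds on Lagrangian submanifolds}, Internat. J. Math. \textbf{34} (2023).

\bibitem[Ca2]{chasse2} J.-P.~Chass\'e, \emph{Lagrangian metric geometry with Riemannian bounds}, arXiv:2405.19144.

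\bibitem[CL]{cl} J.-P.~Chass\'e and R.~Leclercq, \emph{A H\"older-type inequality between the Hausdorff distance and Lagrangian metrics}, J. Fixed Point Theory Appl. (2025).

\bibitem[Ch1]{chekanov} Yu.~Chekanov, \emph{Lagrangian intersections, symplectic energy, and areas of holomorphic curves}, Duke Math. J. \textbf{95} (1998).

\bibitem[Ch2]{chekanov2} Yu.~Chekanov, \emph{Invariant Finsler metrics on the space of Lagrangian embeddings}, Math. Z. \textbf{234} (2000).

\bibitem[KS]{ks} A.~Kislev and E.~Shelukhin, \emph{Bounds on spectral norms and barcodes}, Geom. Topol. \textbf{25} (2021).

\bibitem[Oh]{oh} Y.-G.~Oh, \emph{Gromov--Floer theory and disjunction energy of compact Lagrangian embeddings}, Math. Res. Lett. \textbf{4} (1997).

\bibitem[PI]{pi} G.~Pestov and V.~Ionin, \emph{On the largest possible circle imbedded in a given closed curve}, Dokl. Akad. Nauk SSSR \textbf{127} (1959).

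\bibitem[PZ]{pz} A.~Petrunin and S.~Zamora Barrera, \emph{Moon in a puddle and the four-vertex theorem}, Amer. Math. Monthly \textbf{129} (2022).

\bibitem[Si]{sikorav} J.-C.~Sikorav, \emph{Some properties of holomorphic curves in almost complex manifolds}, in: Holomorphic curves in symplectic geometry, Progr. Math. 117, Birkh\"auser, 1994.

\bibitem[Us]{usher} M.~Usher, \emph{Submanifolds and the Hofer norm}, J. Eur. Math. Soc. \textbf{16} (2014).

\bibitem[We]{wehrheim} K.~Wehrheim, \emph{Energy quantization and mean value inequalities for nonlinear boundary value problems}, J. Eur. Math. Soc. \textbf{7} (2005).

\end{thebibliography}

\end{document}
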